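\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\ho}{H^\circ}
\newcommand{\n}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vf}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title[Hopf Lemma for arbitrary anisotropies]{A necessary and sufficient condition for the Hopf Lemma for quasilinear equations with arbitrary anisotropy}
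\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Castorina, Riey and Sciunzi proved a Hopf Lemma for quasilinear equations driven by a smooth, even, uniformly elliptic Finsler norm, under the interior sphere condition. We remove these three assumptions on the norm. For every convex anisotropy, crystalline ones included, we characterize by an explicit integral test the boundary points of a convex domain at which the Hopf Lemma holds, and we estimate the boundary growth of positive solutions from both sides. In particular the lemma holds in all $C^{1,\alpha}$ domains, while the Dini condition is in general neither sufficient nor necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

This paper deals with the boundary behavior of positive solutions of quasilinear equations in anisotropic media. Many natural anisotropies are not uniformly elliptic. Crystalline energies have polyhedral Wulff shapes, and the $\ell^q$ norms with $q\neq2$ are degenerate or singular along the coordinate axes. We ask when, for such energies, a positive solution leaves the boundary at a linear rate.

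Let $\Om\subset\R^n$, $n\geq2$, be a bounded domain and let $F(\xi)=B(H(\xi))$. Since $H$ may fail to be differentiable, the equation $-\Div(B'(H(\n u))\n H(\n u))=f(u)$ is written as
\begin{equation}\label{eq}
-\Div z=f(u),\qquad z\in\partial F(\n u)\ \text{ a.e. in }\Om,
\end{equation}
where $\partial F$ is the subdifferential. Our hypotheses are the following:
\begin{itemize}
\item[(i)] $B\in C^1([0,\infty))\cap C^3((0,\infty))$, $B(0)=B'(0)=0$, $B'>0$ on $(0,\infty)$, and
$$0<\mu_0\leq\mu(t):=tB''(t)/B'(t)\leq\mu_1\qquad\forall t>0;$$
\item[(ii)] $H$ is convex and positively $1$-homogeneous, and $\lambda_1|\xi|\leq H(\xi)\leq\lambda_2|\xi|$ with $\lambda_1>0$;
\item[(iii)] $g\in C^0([0,\infty))$ is non-decreasing on some $[0,\delta]$, $g(0)=0$, and
$$\int_0^\delta\frac{ds}{L^{-1}(G(s))}=+\infty,\qquad G(s)=\int_0^sg,\quad L(t)=tB'(t)-B(t),$$
which includes the case where $g$ vanishes near $0$;
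\item[(iv)] $f\in C^0([0,\infty))$ and $f+g\geq0$.
\end{itemize}
Condition (iii) is the one of V\'azquez \cite{Va} and Pucci--Serrin \cite{PS} for the strong maximum principle. A \emph{solution} is a function $u\in C^0(\Om)\cap W^{1,1}_{loc}(\Om)$ with $F(\n u)\in L^1_{loc}(\Om)$ that satisfies \eqref{eq} in distributions for some measurable $z$. A \emph{supersolution} satisfies instead $-\Div z+g(u)\geq0$. By (iv), positive solutions are supersolutions.

To describe the main result, let $\Om$ be convex and put the boundary point under consideration at the origin. Set
\begin{equation}\label{beta}
\beta(\xi)=\sup_{x\in\Om}\la-\xi,x\ra,\qquad \Delta_\tau H(\xi)=H(\xi+\tau)+H(\xi-\tau)-2H(\xi).
\end{equation}
For $|\xi|=1$, $\beta(\xi)$ is the distance from the origin to the supporting hyperplane of $\Om$ with inner normal $\xi$. Define
\begin{equation}\label{omega}
\omega(t)=\max\big\{\Delta_\tau H(\xi):\ |\xi|=1,\ \beta(\xi\pm2\tau)\leq t\big\},\qquad J(r)=\int_r^1\sqrt{\omega(t)}\,\frac{dt}{t}.
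\end{equation}
Thus $\omega$ measures how far $H$ is from being linear on the normals of $\partial\Om$ near the origin. We prove in Theorem \ref{main} that
\begin{center}
\emph{the Hopf Lemma holds at the origin if and only if}\quad $\displaystyle\int_0^1\sqrt{\omega(t)}\,\frac{dt}t<\infty$.
\end{center}
Moreover, when $f\geq0$ or $\omega(0^+)=0$, positive solutions vanishing on $\partial\Om$ satisfy
\begin{equation}\label{twosided}
c\,r\,e^{-CJ(r)}\leq\sup_{\Om\cap\{|x|<r\}}u\leq C\,r\,e^{-cJ(r)}\qquad\text{for small }r.
\end{equation}
For a convex boundary $x_n=|x'|\varrho(|x'|)$, the condition $\int_0\sqrt{\varrho(t)}\,dt/t<\infty$ turns out to be sufficient for every $H$, and necessary if $H$ is not differentiable at the normal. For the $\ell^q$ norm the exact condition is $\int_0\varrho(t)^{q/2}\,dt/t<\infty$.

Our starting point is \cite[Theorem 4.5]{CRS}, by Castorina, Riey and Sciunzi. There $H$ is even, of class $C^{3,\beta}$ and uniformly elliptic, $B$ has $p$-growth, $u\in C^1(\overline\Om)$, and $\Om$ satisfies the interior sphere condition. Their hypotheses imply (i)--(iv). Mosconi, Riey and Squassina \cite{MRS} dropped evenness for smooth anisotropies. Mikayelyan and Shahgholian \cite{MS} treated isotropic equations of $p$-Laplace type in domains of $C^{1,\mathrm{Dini}}$ type. For uniformly elliptic operators in non-divergence form, Apushkinskaya and Nazarov \cite{AN} proved that the Dini condition is necessary and sufficient in convex domains; see also \cite{Sa} and the quantitative estimates in \cite{TL}. The theorem in \cite{AN} is the model for ours, and what is new here concerns anisotropies that are not uniformly elliptic. In that direction, Bertone, Cellina and Marchini \cite{BCM} studied the Hopf Lemma for the operators $\sum_ig_i(u_{x_i}^2)u_{x_ix_i}$, and Goncharov and Santos \cite{GS} the strong maximum principle for general gauges. We know of no earlier sharp condition on the boundary in this setting.

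In Section \ref{general} we iterate Finsler radial barriers, of the kind used in \cite{CRS}, and obtain a sufficient condition valid in any domain. The sharp criterion needs another method: we work with the Legendre transform of $\log u$. In Section \ref{below} we build a subsolution from the log-Laplace transform of $\Om$, whose self-concordance we take from Bubeck and Eldan \cite{BE}. In Section \ref{above} we transfer the equation to the Legendre transform at contact points, in the spirit of the convex envelope method \cite{ALL}, and derive a Monge--Amp\`ere inequality on planes. The criterion follows in Section \ref{convex}. We prove necessity only for convex domains, and we do not address the Hessian estimates of \cite{CRS}.

\section{Notation and geometric preliminaries}\label{notation}

By (i) we have
\begin{equation}\label{B}
\mu_0B\leq L\leq\mu_1B,\qquad B'(mt)\geq m^{\mu_1}B'(t)\quad\text{for }0<m\leq1.
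\end{equation}
In particular $B$ is doubling. Since $|z|\leq\lambda_2B'(H(\n u))$, mollification shows that any continuous $\vf\geq0$ with compact support and $F(\n\vf)\in L^1$ is an admissible test function.

The dual gauge and the anisotropic distance from the boundary are
$$\ho(x)=\max_{H(\xi)\leq1}\la\xi,x\ra,\qquad d(x)=\inf_{x'\notin\Om}\ho(x-x').$$
We have $d(x)\leq d(x')+\ho(x-x')$. Wherever $\ho$ is differentiable,
\begin{equation}\label{dual}
H(\n\ho(x))=1,\qquad x/\ho(x)\in\partial H(\n\ho(x)).
\end{equation}

We call $H$ \emph{regular} if $H\in C^\infty(\R^n\setminus\{0\})$ and $D^2H(\xi)>0$ on $\xi^\perp$. For any $H$ there are regular $H_j$ with $|H_j-H|\leq\eta_jH$ and $\eta_j\to0$ (see \cite[Section 3.4]{Sc}). Let $F_j=B\circ H_j$. For $z\in\partial F(\xi)$, convexity gives
\begin{equation}\label{approx}
\la\n F_j(\zeta)-z,\zeta-\xi\ra\geq(F_j-F)(\zeta)-(F_j-F)(\xi)\geq-C\eta_j\big(F(\xi)+F(\zeta)\big).
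\end{equation}

Let $H$ be regular. For $v\in C^2$ with $\n v\neq0$ and a number $\mu>0$, set
$$\cL_\mu v=\mu\la D^2v\,\n H,\n H\ra+H\tr(D^2H\,D^2v),$$
with $H$ and its derivatives evaluated at $\n v$. If $m=H(\n v)$ and $\phi'>0$, then
\begin{equation}\label{chain}
\Div\n F(\n v)=\frac{B'(m)}{m}\cL_{\mu(m)}v,\qquad \cL_\mu(\phi(v))=\phi'\cL_\mu v+\mu\phi''m^2 .
\end{equation}
We write $V=\n H/H$ and $S=D^2H/H$, so that $D^2\log H=S-V\otimes V$. If $v>0$, $\xi=\n\log v$ and $P=-D^2\log v$, then
\begin{equation}\label{log}
\cL_\mu v=vH(\xi)^2\Big[\mu\big(1-\la PV(\xi),V(\xi)\ra\big)-\tr(S(\xi)P)\Big].
\end{equation}

Suppose now that $\Om$ is convex and $0\in\partial\Om$. Fix any $\bar x\in\Om$, let $r_0$ be its Euclidean distance from $\partial\Om$, and put $\ell(\xi)=\la\xi,\bar x\ra$. The function $\beta$ in \eqref{beta} is non-negative and sublinear, and it vanishes at some $\nu_*$ with $H(\nu_*)=1$. Moreover
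\begin{equation}\label{supp}
r_0|\xi|\leq\ell(\xi)+\beta(\xi),\qquad d(x)=\min_{H(\xi)=1}\big(\la\xi,x\ra+\beta(\xi)\big)\quad\text{for }x\in\Om,
\end{equation}
and the minimum is positive only for $x\in\Om$. Adding the first inequality for $\xi+2\tau$ and $\xi-2\tau$, we see that $|\tau|\leq C$ in \eqref{omega} when $t\leq1$. Hence $\omega$ is bounded and non-decreasing on $(0,1]$. For the same reason, the functions $J_j$ associated with $H_j$ satisfy $J_j(r)\to J(r)$ for every $r\in(0,1]$.

In Sections \ref{below} and \ref{above} the domain is convex, with this notation. Unless otherwise stated, the constants $c,C>0$ depend only on $n,B,\lambda_1,\lambda_2,\Om,\bar x$ and on an upper bound for the right-hand side. They never depend on the smoothness or the ellipticity of $H$.

\section{Hopf Lemma in general domains}\label{general}

In this section $\Om$ is any bounded domain and $u$ is a positive supersolution. We carry a lower bound for $u$ along a chain of Wulff balls, and measure how much slope is lost at each step. We first need a profile that takes care of $g$. Set $A=2n/\mu_0$ and $K_0=\frac{\mu_1}{\mu_0}e^{A(\mu_1+1)}$.

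\begin{lemma}\label{profile}
For every $\e\in(0,\delta]$ there is a convex $\phi\in C^1([0,1])\cap C^2((0,1])$ with $\phi(0)=0$, $\phi'(0)>0$, $\phi(1)\leq\e$ and $B''(\phi')\phi''=K_0s^{-1/2}g(\phi)$.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, applied to the system for $(\phi,B'(\phi'))$, there is a solution with $\phi(0)=0$ and $\phi'(0)=\kappa>0$. It is convex and can be continued as long as $\phi<\e$. The function $Y=G\circ\phi$ is convex with $Y(0)=0$, so $Y(t)\leq tY(s)/s$ for $t\leq s$. Integrating by parts,
$$L(\phi'(s))=L(\kappa)+K_0\int_0^st^{-1/2}Y'(t)\,dt\leq L(\kappa)+2K_0s^{-1/2}Y(s).$$
By \eqref{B} and the convexity of $B$, $L^{-1}(at)\leq\frac{\mu_1}{\mu_0}aL^{-1}(t)$ for $a\geq1$. Hence, for $s\leq1$,
$$\int_0^{\phi(s)}\frac{d\sigma}{L^{-1}(L(\kappa)+G(\sigma))}\leq C\int_0^1t^{-1/2}dt,$$
with $C$ independent of $\kappa$. By (iii) the same integral over $(0,\e)$ tends to $+\infty$ as $\kappa\to0$. So for small $\kappa$ the solution stays below $\e$ on $[0,1]$.
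\end{proof}

\begin{lemma}\label{annulus}
Let $\phi$ be as above, $x_*\in\Om$, $0<\rho\leq\min\{1,d(x_*)\}$ and $s(x)=\rho-\ho(x_*-x)$. Let $0<h\leq\rho/2$, $0<m\leq1$, $m'=me^{-Ah/\rho}$, and assume $(e^Am')^{\mu_1+1}\geq\sqrt h$. If $u\geq\phi(ms)$ on $\{s\geq h\}$, then $u\geq\phi(m's)$ on $\{s>0\}$.
\end{lemma}

\begin{proof}
Let $w(s)=m'\frac\rho A(e^{As/\rho}-1)$ and $\psi=\phi\circ w$. On $[0,h]$ we have $m'\leq w'\leq m$ and $w''=Aw'/\rho$. By \eqref{dual}, the field
$$\hat z=B'(\psi'(s))\frac{x_*-x}{\ho(x_*-x)}$$
belongs to $\partial F(\n\psi(s))$ a.e. in the annulus $\{0<s<h\}$. It is locally Lipschitz there, and
$$\Div\hat z=B''(\psi')\phi''(w)w'^2+\frac A\rho B''(\psi')\psi'-\frac{n-1}{\rho-s}B'(\psi').$$
The second term is at least $2nB'(\psi')/\rho$, which exceeds the third. By (i) and \eqref{B}, $B''(\psi')\geq\frac{\mu_0}{\mu_1}w'^{\mu_1-1}B''(\phi'(w))$. As $w\leq h$, the first term is at least $\frac{\mu_0}{\mu_1}m'^{\mu_1+1}K_0h^{-1/2}g(\psi)\geq g(\psi)$. Thus $\Div\hat z>g(\psi)$.

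For $\sigma>0$, the function $\vf=(\psi(s)-u-\sigma)^+$ has compact support in the annulus, because $\psi(0)=0$ and $\psi(h)\leq\phi(mh)$. By monotonicity of $\partial F$,
$$0\leq\int\la\hat z-z,\n\vf\ra\leq\int\big(g(u)-\Div\hat z\big)\vf .$$
Where $\vf>0$ we have $u<\psi\leq\delta$, so the last integrand is negative. Hence $\vf=0$, and $u\geq\psi(s)\geq\phi(m's)$ in the annulus.
\end{proof}

Set $C_0=2+3A$ and $\vartheta_*=\min\{\frac18,\frac{\log2}{2C_0(\mu_1+1)}\}$.

\begin{proposition}\label{chainprop}
Let $0<t_0\leq1$ and $t_k=2^{-k}t_0$. Let $x_0,x_1,\dots$ be a finite or infinite sequence in $\Om$ with
$$\ho(x_k-x_{k+1})\leq t_{k+1},\qquad d(x_k)\geq\rho_k:=(1-\vartheta_k^2)t_k,\qquad0\leq\vartheta_k\leq\vartheta_*.$$
Put $s_k(x)=\rho_k-\ho(x_k-x)$. Then
$$u\geq c_0\exp\Big(-C_0\sum_{i<k}\vartheta_i\Big)s_k\quad\text{on }\{s_k>0\},$$
where $c_0>0$ depends only on $n$, $B$, $g$ and $\min\{u(x):d(x)\geq t_0/4\}$.
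\end{proposition}

\begin{proof}
Take $\phi$ from Lemma \ref{profile}, with $\phi(1)$ below this minimum. Let $m_k=\exp(-A/2-C_0\sum_{i<k}\vartheta_i)$, and note that $(e^Am_k)^{\mu_1+1}\geq2^{-k/2}\geq\sqrt{t_k}$. Since $\phi(s)\geq\phi'(0)s$, it suffices to show that $u\geq\phi(m_ks_k)$ on $\{s_k>0\}$.

For $k=0$ apply Lemma \ref{annulus} with $m=1$ and $h=\rho_0/2$, using $d\geq s_0$. Assume the claim for $k$. The triangle inequality gives $s_k\geq s_{k+1}-\vartheta_k^2t_k$, which settles the case $\vartheta_k=0$. Otherwise let $h=\vartheta_kt_k$, so that $h/\rho_{k+1}\leq3\vartheta_k<\frac12$. On $\{s_{k+1}\geq h\}$ we have $s_k\geq(1-\vartheta_k)s_{k+1}$. Lemma \ref{annulus} applies with $m=(1-\vartheta_k)m_k$, and $m'\geq e^{-(2+3A)\vartheta_k}m_k=m_{k+1}$.
\end{proof}

We can now state a Hopf Lemma which requires neither convexity nor a graph structure of the boundary. An interior Wulff ball corresponds to the case $d(\gamma(t))=t$.

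\begin{theorem}\label{john}
Let $u$ be a positive supersolution and $y\in\partial\Om$. Suppose there is $\gamma:[0,T]\to\overline\Om$ with $\gamma(0)=y$, $\ho(\gamma(t)-\gamma(s))\leq t-s$ for $s\leq t$, and
$$\int_0^T\sqrt{1-\frac{d(\gamma(t))}t}\;\frac{dt}t<\infty .$$
Then $\liminf_{t\to0^+}u(\gamma(t))/t>0$.
\end{theorem}

\begin{proof}
Take $x_k=\gamma(t_k)$ and $\vartheta_k^2=1-d(x_k)/t_k$. The function $t-d(\gamma(t))$ is non-decreasing, so $1-d(\gamma(t))/t\geq\vartheta_k^2/2$ on $[t_k,2t_k]$. Hence $\sum\vartheta_k\leq\vartheta_*$ if $t_0$ is small. For $t\in[t_{k+1},t_k]$ we have $s_k(\gamma(t))\geq t-\vartheta_k^2t_k\geq t/2$, and Proposition \ref{chainprop} gives the conclusion.
\end{proof}

\section{Boundary estimates from below}\label{below}

Our goal here is the first inequality in \eqref{twosided}. The barrier will be defined through its Legendre transform. We use the notation
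$$[\xi]=2+|\xi|,\qquad\Phi(\xi)=\log\int_\Om e^{-\la\xi,x\ra}dx,\qquad\|\tau\|_\xi^2=\la D^2\Phi(\xi)\tau,\tau\ra,\qquad\alpha=\frac1{2+6\mu_1}.$$

\begin{lemma}\label{laplace}
With $N(R)=n\log(2+R)+C$, we have
\begin{gather}
\beta(\xi)-N(|\xi|)\leq\Phi(\xi)\leq\beta(\xi)+C,\qquad|\tau|\leq C[\xi]\,\|\tau\|_\xi,\label{Phi}\\
\tfrac12\|\cdot\|_\zeta\leq\|\cdot\|_\xi\leq2\|\cdot\|_\zeta\quad\text{whenever }\|\xi-\zeta\|_\zeta\leq\tfrac12.\label{slow}
\end{gather}
\end{lemma}

\begin{proof}
Let $s=1/[\xi]$. The upper bound for $\Phi$ is clear. For the lower bound, integrate over $(1-s)x_\xi+s\Om$, where $x_\xi\in\overline\Om$ realizes $\beta(\xi)$.

For $|\tau|=1$, $\|\tau\|_\xi^2$ is the variance of $\la\tau,x\ra$ for the probability density $p=e^{-\la\xi,x\ra-\Phi(\xi)}$ on $\Om$. Let $m$ be the mean. The maps $T_\pm x=(1-s)x+s(\bar x\pm r_0\tau)$ send $\Om$ into itself, and $p\circ T_\pm\geq cp$. Therefore $\|\tau\|_\xi^2\geq c\int_\Om(\la\tau,T_\pm x\ra-m)^2p$. Adding the two inequalities gives $\|\tau\|_\xi^2\geq cs^2$.

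Finally, a centered log-concave random variable satisfies $\mathbb EX^3\leq2(\mathbb EX^2)^{3/2}$ by \cite[Lemma 2]{BE}. This means that $|D^3\Phi(\xi)[\tau,\tau,\tau]|\leq2\|\tau\|_\xi^3$. For any function with this property, $(1-r)\|\cdot\|_\zeta\leq\|\cdot\|_\xi\leq(1-r)^{-1}\|\cdot\|_\zeta$ when $r=\|\xi-\zeta\|_\zeta<1$ \cite[Theorem 2.1.1]{NN}.
\end{proof}

Let $\chi_0(s)=\min\{1,\sqrt{\omega(e^{\alpha s/n})}+e^{\alpha s/n}\}$ for $s\leq0$, and $\chi_0=1$ for $s\geq0$. By one-sided mollification we find a smooth convex $\chi$ with $\chi(0)=0$ and $\chi_0(s)\leq\chi'(s)\leq\chi_0(s+1)$. Put $\e(\xi)=\chi'(\Phi(\xi))$. By \eqref{Phi},
\begin{equation}\label{eps}
s\leq\chi(s)\leq s^+,\qquad e^{\alpha\Phi(\xi)/n}\geq c[\xi]^{-\alpha},\qquad c[\xi]^{-\alpha}\leq\e(\xi)\leq1 .
\end{equation}
A change of variable gives $-\chi(-a)\leq C+CJ(e^{-\alpha a/n})$ for $a\geq0$. Since $e^{-\alpha N(1/t)/n}\geq ct$ and $0\leq\chi'\leq1$, we get
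\begin{equation}\label{chiJ}
-\chi(-N(R))\leq C+CJ(t)+n\log^+(tR)\qquad\forall R\geq0,\ t\in(0,1].
\end{equation}

The modulus $\omega$ controls $D^2H$ only on average. The next lemma provides a bounded corrector which dominates it pointwise.

\begin{lemma}\label{corrector}
If $H$ is regular, there is $\Xi\in C^\infty(\R^n)$ with $0\leq\Xi\leq C$ and
$$D^2\Xi\geq\frac c\e\,S\,\mathbf 1_{\{H\geq1/2\}}-C\e\,D^2\Phi .$$
\end{lemma}

\begin{proof}
By \eqref{Phi} we can fix $r\in(0,\frac1{20}]$ such that $H(\pm\tau)\leq H(\zeta)/2$ whenever $H(\zeta)\geq\frac14$ and $\|\tau\|_\zeta\leq4r$. For $H(\zeta)\geq\frac14$ define
$$h_\zeta(\xi)=\frac{H(\xi)-\la\n H(\zeta),\xi\ra}{H(\zeta)}\geq0,\qquad\e_\zeta=\min\{\e(\xi):\|\xi-\zeta\|_\zeta\leq r\}.$$
We claim that
\begin{equation}\label{hz}
h_\zeta(\zeta+\tau)\leq C\e_\zeta^2\qquad\text{if }\|\tau\|_\zeta\leq2r.
\end{equation}
Note that $h_\zeta(\zeta+\tau)\leq\Delta_\tau H(\zeta)/H(\zeta)\leq1$. Let $\xi$ realize $\e_\zeta$. We may assume that $\Phi(\xi)\leq0$ and that $|\xi|$ is large, since otherwise $\e_\zeta\geq c$. The vectors $\sigma=\zeta\pm2\tau-\xi$ satisfy $\|\sigma\|_\xi\leq10r\leq\frac12$. So \eqref{slow} gives $\Phi(\xi+\sigma)+\Phi(\xi-\sigma)\leq2\Phi(\xi)+1\leq1$. Then \eqref{Phi} and $\beta\geq0$ give $\beta(\zeta\pm2\tau)\leq C\log[\xi]$. As $|\zeta|$ is comparable to $|\xi|$, which is large, \eqref{eps} yields $\beta(\zeta\pm2\tau)\leq|\zeta|e^{\alpha\Phi(\xi)/n}$. Hence
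$$\Delta_\tau H(\zeta)\leq|\zeta|\,\omega(e^{\alpha\Phi(\xi)/n})\leq C|\zeta|\,\e(\xi)^2,$$
which proves \eqref{hz}. By convexity it also follows that $|\la\n h_\zeta(\xi),\tau\ra|\leq C\e_\zeta^2\|\tau\|_\zeta$ for all $\tau$, if $\|\xi-\zeta\|_\zeta\leq r$.

Let $\eta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[1,\infty)$. Put $\eta_\zeta(\xi)=\eta(\|\xi-\zeta\|_\zeta^2/r^2)$ and
$$\Xi(\xi)=\int_{\{H\geq1/4\}}\eta_\zeta(\xi)\frac{h_\zeta(\xi)}{\e_\zeta}\,d\mathfrak m(\zeta),\qquad d\mathfrak m=\sqrt{\det D^2\Phi(\zeta)}\,d\zeta .$$
On the support of $\eta_\zeta$ we have $H(\xi)\geq H(\zeta)/2\geq\frac18$ and $\e_\zeta\leq\e(\xi)$. So the integrand is smooth in $\xi$ and bounded by $C$, and its Hessian is at least
$$\frac{\eta_\zeta(\xi)}{2\e(\xi)}S(\xi)-C\e(\xi)D^2\Phi(\xi).$$
By \eqref{slow}, only the points with $\|\zeta-\xi\|_\xi\leq2r$ contribute, and they form a set of $\mathfrak m$-measure at most $C$. If $H(\xi)\geq\frac12$, all points with $\|\zeta-\xi\|_\xi\leq r/4$ satisfy $H(\zeta)\geq\frac14$ and $\eta_\zeta(\xi)=1$, and they form a set of $\mathfrak m$-measure at least $c$. The lemma follows.
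\end{proof}

\begin{lemma}\label{barrier}
If $H$ is regular, there is a positive $v\in C^\infty(\Om)$ such that, with $\xi_v=\n\log v$:
\begin{itemize}
\item[(a)] $v\leq Cd$;
\item[(b)] $c\,d^{-1/(1+\alpha)}\leq[\xi_v]\leq Cd^{-2}$;
\item[(c)] on $\{d\leq c\}$ we have $|\xi_v|\geq1$ and $\cL_\mu v\geq c\,v|\xi_v|^{2-\alpha}$ for all $\mu\geq\mu_0$;
\item[(d)] $v(t\bar x)\geq c\,t\,e^{-CJ(t)}$ for $0<t\leq\frac12$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\log_*$ be a smooth function, equal to $0$ on $[0,\frac12]$ and to $\log$ on $[2,\infty)$. Set
$$\Lambda=-\log_*H+K\chi(\Phi)+K_1\Xi .$$
We have $D^2\chi(\Phi)\geq\e D^2\Phi$. By \eqref{Phi}, $V\otimes V\leq CD^2\Phi$ on $\{H\geq\frac12\}$. On $\{\frac12\leq H\leq2\}$ we have $\e\geq c$ and $D^2\log_*H\leq C(V\otimes V+S)$. Choosing first $K_1$ and then $K\geq1$ large, we obtain from Lemma \ref{corrector}
\begin{equation}\label{Lambda}
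D^2\Lambda\geq\e D^2\Phi+\Big((1+\e)V\otimes V+\frac{4n}{\mu_0\e}S\Big)\mathbf 1_{\{H\geq2\}}.
\end{equation}
By \eqref{supp}, \eqref{Phi} and \eqref{eps}, for $x\in\Om$,
\begin{equation}\label{coercive}
Kd(x)H(\xi)-C\log[\xi]\leq K\la\xi,x\ra+\Lambda(\xi)\leq K\big(\la\xi,x\ra+\beta(\xi)\big)-\log[\xi]+C.
\end{equation}
We can therefore define
$$\log v(x)=\min_{\xi\in\R^n}\big(K\la\xi,x\ra+\Lambda(\xi)\big).$$
The minimum point $\xi=\xi(x)$ is unique and smooth, with $\xi_v=K\xi$ and $D_x\xi=-K(D^2\Lambda)^{-1}$.

To get (a), use the upper bound in \eqref{coercive} at $\nu/d(x)$, where $\nu$ realizes the minimum in \eqref{supp}. The lower bound in \eqref{coercive} then gives $d\,|\xi|\leq C\log[\xi]\leq C[\xi]^{1/2}$, which is the second inequality in (b). Next, $|D_x\xi|\leq C[\xi]^{2+\alpha}$ by \eqref{Lambda}, \eqref{Phi} and \eqref{eps}. So $[\xi(x)]^{-1-\alpha}$ is $C$-Lipschitz in $\Om$. It tends to $0$ at $\partial\Om$, because $-C\log[\xi]\leq\log v\to-\infty$. This gives the first inequality in (b).

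In particular $H(\xi)\geq2$ and $|\xi_v|\geq1$ where $d\leq c$. There, by \eqref{Lambda} and homogeneity, the bracket in \eqref{log} is at least
$$\mu\Big(1-\frac1{1+\e}\Big)-\frac{\mu_0\e}4\geq\frac{\mu_0\e}4 ,$$
and (c) follows from \eqref{eps}.

For (d), let $\xi$ be arbitrary, $R=|\xi|$ and $N=N(R)$. By \eqref{supp}, $\la\xi,t\bar x\ra\geq tr_0R-t\beta(\xi)$. If $\beta\geq2N$, then $\chi(\Phi)\geq\beta/2\geq t\beta$. If $\beta\leq2N$, then $t\beta\leq tr_0R/2+C$ and $\chi(\Phi)\geq\chi(-N)$. In both cases \eqref{chiJ} gives
\begin{align*}
K\la\xi,t\bar x\ra+\Lambda(\xi)&\geq c\,tR+K\chi(-N)-\log(2+R)-C\\
&\geq c\,tR-C\log(2+tR)+\log t-CJ(t)-C .
\end{align*}
The sum of the first two terms is bounded below, and (d) follows.
\end{proof}

To deal with $g$ we also need a rough lower bound, which comes from Section \ref{general}.

\begin{lemma}\label{rough}
If $\omega(0^+)=0$ and $u$ is a positive supersolution, then $u\geq c_ud^{1+\alpha}$ in a neighborhood of the origin in $\Om$, for some $c_u>0$.
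\end{lemma}

\begin{proof}
The set $\mathcal N=\{\beta=0\}$ is a non-trivial closed convex cone containing no line. Take $\xi_0$ in its relative interior and $e\in\partial H(\xi_0)$, so that $\ho(e)=1$. Since $\omega(0^+)=0$, the non-negative function $H-\la e,\cdot\ra$ is affine along segments in the relative interior of $\mathcal N$. It vanishes at $\xi_0$, hence on $\mathcal N$.

Fix $\vartheta\in(0,\vartheta_*]$ with $C_0\vartheta\leq\alpha\log2$. By compactness, $\la e,\xi\ra\geq1-\vartheta^2$ if $H(\xi)=1$ and $\beta(\xi)$ is small. At any point $x'$, a minimizer $\xi$ in \eqref{supp} satisfies $\beta(\xi)\leq\la\nu_*-\xi,x'\ra\leq C|x'|$. Taking $x'=x+te$, we find $t_0\in(0,1]$ such that
$$x+te\in\Om,\quad d(x+te)\geq d(x)+(1-\vartheta^2)t\qquad\text{for }x\in\Om,\ |x|\leq t_0,\ 0\leq t\leq t_0.$$
Let $x\in\Om$ be close to $0$, and choose $j\geq0$ with $t_j\leq d(x)<2t_j$, where $t_k=2^{-k}t_0$. Proposition \ref{chainprop} applies to $x_k=x+(t_k-t_j)e$, $0\leq k\leq j$, with $\vartheta_k=\vartheta$. It gives $u(x)\geq c_02^{-\alpha j}t_j/2$.
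\end{proof}

\begin{proposition}[Lower estimate]\label{lower}
Let $u$ be a positive supersolution. If $g\equiv0$ or $\omega(0^+)=0$, there is $c_u>0$ such that
$$u(t\bar x)\geq c_u\,t\,e^{-CJ(t)}\qquad\text{for all small }t>0.$$
\end{proposition}

\begin{proof}
Let $v_j$ be the barriers of Lemma \ref{barrier} for the regular anisotropies $H_j$. If $g\not\equiv0$, we replace $\Om$ by $\theta\Om$ and $v_j$ by $v_j(\cdot/\theta)$, with $\theta$ so small that $u\geq c_ud^{1+\alpha}$ in the whole domain. Properties (a)--(c) persist with new constants, and (d) persists for small $t$ with the same exponent. In the rest of the proof constants may depend on $u$, but not on $j$ or on the number $m>0$ chosen below.

Write $\xi=\xi_{v_j}$. By \eqref{chain} and (c), where $d\leq c$,
\begin{equation}\label{strict}
\Div\n F_j(m\n v_j)\geq c\,B'\big(H_j(m\n v_j)\big)|\xi|^{1-\alpha}.
\end{equation}
Suppose $g\not\equiv0$. At those of these points where $mv_j>u$, property (b) gives
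$$m|\n v_j|\geq c\,d^{1+\alpha}|\xi|\geq c|\xi|^{1-(1+\alpha)^2}\geq c|\xi|^{-3\alpha}.$$
By \eqref{B}, the right-hand side of \eqref{strict} is then at least $c|\xi|^{1-\alpha-3\alpha\mu_1}=c|\xi|^{1/2}$. By (b) this exceeds $1+g(\delta)$ if $d\leq d_0$, for some $d_0>0$ independent of $j$ and $m$. If $g\equiv0$, we only require that \eqref{strict} holds for $d\leq d_0$.

By (a) we can fix $m$ such that $mv_j\leq\delta$ in $\Om$ and $mv_j\leq u$ on $\{d\geq d_0\}$, for all $j$. For $\sigma>0$ let $\vf_j=(mv_j-u-\sigma)^+$. These functions are supported in a fixed compact set $E\subset\Om$. In both cases $\Div\n F_j(m\n v_j)\geq g(u)+c_\sigma$ on $\{\vf_j>0\}$, with $c_\sigma>0$ independent of $j$. Testing with $\vf_j$ and using \eqref{approx},
$$c_\sigma\int\vf_j\leq-\int\la\n F_j(m\n v_j)-z,\n\vf_j\ra\leq C\eta_j\int_E\big(F(\n u)+F(m\n v_j)\big).$$
By (a) and (b) the $v_j$ are locally equi-Lipschitz. So the right-hand side tends to $0$, and by equicontinuity $\vf_j\to0$ pointwise. Hence $u\geq m\limsup_jv_j$, and (d) concludes the proof because $J_j\to J$.
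\end{proof}

\section{Boundary estimates from above}\label{above}

We now turn to the second inequality in \eqref{twosided}. It is enough to study a torsion problem. Until the last step, $H$ is regular, $M>0$, and $w\geq0$ is the variational solution of
\begin{equation}\label{torsion}
-\Div\n F(\n w)=M\ \text{ in }\Om,\qquad w=0\ \text{ on }\partial\Om.
\end{equation}
For $\xi\neq0$, the affine function $s=(\la\xi,x\ra+\beta(\xi))/H(\xi)$ maps $\Om$ into $[0,D]$, where $D=\operatorname{diam}\Om/\lambda_1$. Comparing $w$ with $\psi(s)$, where $\psi(0)=0$ and $B'(\psi'(s))=M(D-s)$, we get
\begin{equation}\label{lip}
w(x)\leq C\,\frac{\la\xi,x\ra+\beta(\xi)}{H(\xi)},\qquad\text{and hence}\qquad\int_\Om F(\n w)\leq M\int_\Om w\leq C.
\end{equation}
The eigenvalues of $D^2F(\xi)$ are comparable to $B'(|\xi|)/|\xi|$, so bounded solutions have locally H\"older continuous gradient by \cite{Li}. By Schauder theory $w$ is $C^2$ where $\n w\neq0$. We use these two facts only qualitatively. By \eqref{lip}, $w\in C^0(\overline\Om)$.

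Let $U=w+w^{3/2}$ and
$$\Psi(\xi)=\max_{x\in\Om}\big(\log U(x)-\la\xi,x\ra\big).$$
On the convex set $\cD=\{\beta\leq1,\ \ell\geq R_0\}$, where $R_0\geq3$ is a large constant, define
$$\Theta=\max\{\Psi+\log H,\ -\alpha\log\ell\}.$$
On $\cD$ the quantities $\ell(\xi)$ and $|\xi|$ are comparable by \eqref{supp}, and $\Theta\leq C$ by \eqref{lip}. We say that $\xi\in\cD$ is \emph{active} if $\Theta(\xi)=\Psi(\xi)+\log H(\xi)$.

\begin{lemma}\label{MA}
The function $\Theta$ is convex on $\cD$. Moreover, let $\Pi$ be an affine plane and let $\xi\in\Pi$ have a neighborhood in $\Pi$ made of active points. If $\Theta|_\Pi$ is twice differentiable at $\xi$, with Hessian form $Q$, then
\begin{equation}\label{det}
Q(\zeta)\,Q(\tau)\geq\mu_1^{-1}\la V(\xi),\zeta\ra^2\la S(\xi)\tau,\tau\ra
\end{equation}
for all $\zeta,\tau$ parallel to $\Pi$ with $\la V(\xi),\tau\ra=0$.
\end{lemma}

\begin{proof}
Let $\xi$ be active and let $x$ realize $\Psi(\xi)$. Then $\n\log U(x)=\xi\neq0$, and
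$$\log(U(x)H(\xi))=\Theta(\xi)+\la\xi,x\ra\geq-\alpha\log\ell(\xi)-1.$$
The number $m=H(\n w(x))$ is comparable to $U(x)H(\xi)$. So $m\geq c|\xi|^{-\alpha}$ and $w(x)\leq Cm/|\xi|$. By \eqref{chain} and \eqref{B}, with $\mu=\mu(m)$,
$$\cL_\mu U(x)\geq\frac m{B'(m)}\Big(c|\xi|^{1/2}m^{1/2}B'(m)-C\Big)\geq\frac m{B'(m)}\big(c|\xi|^{1/4}-C\big)\geq0$$
if $R_0$ is large. Let $P=-D^2\log U(x)\geq0$ and $\rho=\tr(SP)/\mu\geq0$. By \eqref{log}, $\la PV,V\ra\leq1-\rho$.

Let $\sigma>0$ and $P_\sigma=P+\sigma I$. Using $x-P_\sigma^{-1}\zeta$ as a competitor, we find for small $\zeta$
\begin{equation}\label{touch}
\Psi(\xi+\zeta)\geq\Psi(\xi)-\la\zeta,x\ra+\tfrac12\la P_\sigma^{-1}\zeta,\zeta\ra.
\end{equation}
We also have, for every $\zeta$,
\begin{equation}\label{CS}
\la V,\zeta\ra^2\leq\la P_\sigma V,V\ra\la P_\sigma^{-1}\zeta,\zeta\ra,\qquad\la S\zeta,\zeta\ra\leq\tr(SP_\sigma)\la P_\sigma^{-1}\zeta,\zeta\ra.
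\end{equation}
Thus $\Theta$ is touched from below at $\xi$ by a smooth function with Hessian $P_\sigma^{-1}-V\otimes V+S\geq-\sigma|V|^4I$, for every $\sigma>0$. At points that are not active, it is touched from below by the convex function $-\alpha\log\ell$. Hence, for $\kappa>0$, the sum of $\Theta+\kappa|\cdot|^2$ and an affine function has no interior maximum on any segment of $\cD$. So $\Theta$ is convex.

For the second statement, let $Y$ be the Hessian form of $\Psi|_\Pi$ at $\xi$. Letting $\sigma\to0$ in \eqref{touch} and \eqref{CS} gives $\la V,\zeta\ra^2\leq(1-\rho)Y(\zeta)$ and $\la S\tau,\tau\ra\leq\mu\rho Y(\tau)$. Since $Q\geq Y-\la V,\cdot\ra^2$, we get $Q(\zeta)\geq\rho\la V,\zeta\ra^2$ and $Q(\tau)\geq Y(\tau)$. These imply \eqref{det}.
\end{proof}

Convexity makes $\Theta$ almost monotone. Let $\xi\in\cD$, $\beta(\xi)\leq\frac12$, $\beta(\zeta)\leq\frac12$ and $\ell(\zeta)\geq0$. Then $\xi+\zeta/\lambda\in\cD$ for every $\lambda\in(0,1]$ with $\lambda\geq2\beta(\zeta)$. So $\Theta(\xi+\zeta)\leq(1-\lambda)\Theta(\xi)+C\lambda$, and therefore
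\begin{equation}\label{mono}
\Theta(\xi+\zeta)\leq\Theta(\xi)+C\beta(\zeta)\log\ell(\xi).
\end{equation}
We shall show that $\Theta$ actually drops by $c\sqrt\omega$ at each scale. First we choose the plane.

\begin{lemma}\label{plane}
For $0<t\leq\min\{1,r_0/4\}$ there are $\nu,\tau\in\R^n$ with
$$H(\nu)=1,\quad H(\pm\tau)\leq\tfrac1{100},\quad\ell(\nu\pm10\tau)\geq0,\quad\beta(\nu\pm10\tau)\leq Ct,\quad\Delta_\tau H(\nu)\geq c\,\omega(t).$$
\end{lemma}

\begin{proof}
Let $(\xi,\tau')$ realize $\omega(t)$, so that $|\tau'|\leq C$. By \eqref{supp}, $\ell(\xi)\geq r_0-t$ and $\ell(\xi\pm2\tau')\geq-t$. Hence $\ell\geq r_0/4$ on the segment $[\xi-\tau',\xi+\tau']$. For every integer $k\geq10$,
$$\Delta_{\tau'}H(\xi)=\sum_{|i|<k}(k-|i|)\,\Delta_{\tau'/k}H(\xi+i\tau'/k),$$
and the weights add up to $k^2$. So some $\nu'=\xi+i\tau'/k$ has $\Delta_{\tau'/k}H(\nu')\geq\omega(t)/k^2$. Take for $k$ a large constant, and $(\nu,\tau)=(\nu',\tau'/k)/H(\nu')$.
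\end{proof}

\begin{lemma}\label{step}
Let $T\geq C$ and let $\nu,\tau$ be given by Lemma \ref{plane} for $t=T^{-5}$. Let $\xi_*\in\cD$ satisfy $\beta(\xi_*)\leq\frac14$ and $H(\xi_*)\leq2T$. Then, for $T^2\leq R\leq T^4$,
$$\Theta(\xi_*+6R\nu)\leq\max\Big\{\Theta(\xi_*+R\nu)-c\sqrt{\omega(T^{-5})}+CT^{-1/2},\ \ C-\alpha\log R\Big\}.$$
\end{lemma}

\begin{proof}
Set
$$\xi(a,b)=\xi_*+R(a\nu+b\tau),\qquad\theta(a,b)=\Theta(\xi(a,b)),\qquad h(a,b)=H(\xi(a,b))/R.$$
If $|b|\leq10a$ and $a\leq6$, the vector $\zeta=R(a\nu+b\tau)$ has $\ell(\zeta)\geq0$ and $\beta(\zeta)\leq C/T$. Let $E=[2,5]\times[-6,6]$. Both $E-(1,0)$ and $(6,0)-E$ lie in the cone $\{|b|\leq10a\}$. So \eqref{mono} gives
\begin{equation}\label{sandwich}
\theta(6,0)-CT^{-1/2}\leq\theta\leq\theta(1,0)+CT^{-1/2}\qquad\text{on }E.
\end{equation}
If some point of $\xi(E)$ is not active, this yields $\theta(6,0)\leq C-\alpha\log R$. Assume then that all of them are active. By \eqref{sandwich}, it suffices to prove that
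\begin{equation}\label{oscgoal}
(\osc_E\theta)^2\geq c\,\Delta-C/T,\qquad\text{where }\Delta=\Delta_\tau H(\nu).
\end{equation}

Let $h^0(a,b)=H(a\nu+b\tau)$ and $\sigma=\max H(\pm\xi_*)/R\leq C/T\leq\frac1{100}$, so that $|h-h^0|\leq\sigma$. For $a\geq0$ and $|b|\leq5$ we have $|h-a|\leq\frac6{100}$. By convexity, $\frac12\leq h_a\leq1$ when moreover $a\geq1$. Thus for $s\in[3,4]$ the level set $\{h=s\}$ is, over $|b|\leq5$, the graph of a smooth concave function $a=a_s(b)$. It is contained in $E'=[\frac52,\frac92]\times[-5,5]$.

The three points $(s,0)$ and $(s,\pm s)/H(\nu\pm\tau)$ lie on $\{h^0=s\}$. Hence they are within $2\sigma$ of this graph in the $a$ direction. The segment joining the last two meets $\{b=0\}$ at $a=s/(1+\Delta/2)\leq s-\Delta$. So $a_s(0)$ exceeds a chord of $a_s$ by at least $\Delta-4\sigma$, and
\begin{equation}\label{turn}
\int_{-5}^5(-a_s'')\,db\geq c\,(\Delta-4\sigma).
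\end{equation}

The convex function $\theta$ is twice differentiable almost everywhere. In the coordinates $(a,b)$, the forms $V$ and $S$ become $\n h/h$ and $D^2h/h$. The vector $X=(a_s',1)$ satisfies $\la\n h,X\ra=0$ and $\la D^2h\,X,X\ra=-h_aa_s''$. Apply \eqref{det} to the pair $(1,0)+\lambda X$ and $X$, and minimize over $\lambda\in\R$. This gives
$$\det D^2\theta\geq\frac{h_a^3}{\mu_1h^3}(-a_s'')\qquad\text{a.e. in }E'\cap\{3\leq h\leq4\}.$$
On the other hand, $\int_{E'}\det D^2\theta$ is at most the area of $\partial\theta(E')$, and this set lies in a disk of radius $C\osc_E\theta$. Integrating with $da\,db=ds\,db/h_a$ and using \eqref{turn}, we obtain \eqref{oscgoal}.
\end{proof}

\begin{proposition}[Upper estimate]\label{upper}
Let $H$ satisfy only \textup{(ii)}. Let $u\in C^0(\overline\Om)$ be a non-negative solution of \eqref{eq} with $u=0$ on $\partial\Om$. Then
$$u(x)\leq C|x|\,e^{-cJ(|x|)}\qquad\text{for }x\in\Om,\ |x|\leq1.$$
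\end{proposition}

\begin{proof}
We first prove the bound for the solution $w$ of \eqref{torsion}, with $H$ regular. Let $T_0$ be a large power of $6$ and $T_{k+1}=T_k^4$. Let $\nu_k$ be given by Lemma \ref{plane} for $t=T_k^{-5}$. Define
$$\xi_0=T_0\nu_*,\qquad\xi_{k+1}=\xi_k+T_{k+1}\nu_k .$$
Then $\ell(\xi_k)\geq R_0$, $H(\xi_k)\leq2T_k$ and $\beta(\xi_k)\leq C\sum_iT_i^{-1}\leq\frac14$.

To go from $\xi_k$ to $\xi_{k+1}$, we first use \eqref{mono}, which gives $\Theta(\xi_k+T_k^2\nu_k)\leq\Theta(\xi_k)+CT_k^{-1/2}$. We then apply Lemma \ref{step} for $R=T_k^2,6T_k^2,\dots,T_k^4/6$, that is, $2\log_6T_k$ times. The sum of all the errors is at most $C\sum_kT_k^{-1/2}\log T_k\leq C$.

We may decrease the constant in Lemma \ref{step} so that $c\sqrt{\omega(1)}\leq\alpha\log6$. Up to and including the step with parameter $R$, at most $\log_6R$ steps have been made. Hence the sum of the corresponding terms $c\sqrt\omega$ is at most $\alpha\log R$. So, whichever alternative occurs at each step,
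$$\Theta(\xi_k)\leq C-c\sum_{i<k}\sqrt{\omega(T_i^{-5})}\,\log T_i\leq C-cJ(T_k^{-5}),$$
where the last inequality uses the monotonicity of $\omega$.

Let $T_{k+1}^{-1}<|x|\leq T_k^{-1}$ and $\xi=\xi_k+\nu_*/|x|$. Then $|\xi|$ is comparable to $1/|x|$, and $\Theta(\xi)\leq\Theta(\xi_k)$ by \eqref{mono}. Since $T_k^{-5}\leq|x|$,
$$\log w(x)\leq\Psi(\xi)+\la\xi,x\ra\leq\Theta(\xi)+\log|x|+C\leq\log|x|-cJ(|x|)+C.$$
For $|x|>T_0^{-1}$ the bound follows from \eqref{lip}.

Now let $H$ be arbitrary and $M=1+\max|f(u)|$. Let $w_j$ solve \eqref{torsion} for $H_j$. For $\sigma>0$, the functions $\vf_j=(u-w_j-\sigma)^+$ are supported in the compact set $\{u\geq\sigma\}$. By \eqref{approx} and \eqref{lip},
$$\int\vf_j\leq-\int\la z-\n F_j(\n w_j),\n\vf_j\ra\leq C\eta_j\int_{\{u\geq\sigma\}}\big(F(\n u)+F(\n w_j)\big)\to0.$$
Along a subsequence, $u\leq\sigma+\liminf_jw_j$ almost everywhere. Since $J_j\to J$ and $u$ is continuous, the estimate follows as $\sigma\to0$.
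\end{proof}

\section{Hopf Lemma in convex domains}\label{convex}

The two estimates combine into the criterion announced in the Introduction.

\begin{theorem}[Hopf Lemma]\label{main}
Assume \textup{(i)--(iv)}. Let $\Om$ be a bounded convex domain with $0\in\partial\Om$, and let $\omega$ and $J$ be as in \eqref{omega}. Let $u\in C^0(\overline\Om)$ be a solution of \eqref{eq} with $u>0$ in $\Om$ and $u=0$ on $\partial\Om$.
\begin{enumerate}
\item If $\int_0^1\sqrt{\omega(t)}\,dt/t<\infty$, then $\displaystyle\liminf_{t\to0^+}u(t\bar x)/t>0$ for every $\bar x\in\Om$. This holds, more generally, for every positive supersolution.
\item If $\int_0^1\sqrt{\omega(t)}\,dt/t=\infty$, then $u(x)=o(|x|)$ as $x\to0$.
\item If $f\geq0$ or $\omega(0^+)=0$, then \eqref{twosided} holds with constants independent of $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
If the integral converges, then $\omega(0^+)=0$ and $J$ is bounded, so (1) follows from Proposition \ref{lower}. Statement (2) follows from Proposition \ref{upper}. The two propositions together give (3), since we may take $g\equiv0$ when $f\geq0$.
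\end{proof}

We conclude by translating the criterion into a modulus of continuity for the normal. Let $\psi:[0,\infty)\to[0,\infty)$ be convex, with $\psi(0)=0$ and $\varrho(r):=\psi(r)/r\to0$ as $r\to0$. For some $R>0$, and in any orthonormal coordinates, set
$$\Om_\psi=\{x:|x|<R,\ x_n>\psi(|x'|)\},\qquad m_H(s)=\max\{\Delta_\tau H(e_n):\tau\perp e_n,\ |\tau|\leq s\}.$$

\begin{corollary}\label{modulus}
Assume \textup{(i)--(iv)}.
\begin{enumerate}
\item If $\int_0\sqrt{m_H(\varrho(t))}\,dt/t<\infty$, then every positive supersolution in any domain containing $\Om_\psi$ satisfies $\liminf_{t\to0^+}u(te_n)/t>0$.
\item If $\int_0\sqrt{m_H(\varrho(t)/2)}\,dt/t=\infty$, then every positive solution in $\Om_\psi$ which vanishes continuously on $\partial\Om_\psi$ is $o(|x|)$ at the origin.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{main} it suffices to show that, for $\Om_\psi$ and small $t$,
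$$m_H(\varrho(t)/2)\leq\omega(t)\leq C\,m_H(\varrho(\sqrt t))+C\sqrt t .$$
If $\tau\perp e_n$ and $|\tau|\leq\varrho(t)/2$, then $\beta(e_n\pm2\tau)\leq\sup_rr(\varrho(t)-\varrho(r))\leq t$, because $\varrho$ is non-decreasing. This is the first inequality.

Next let $|\zeta|\leq C$ and $\beta(\zeta)\leq t$. Testing with the point $Re_n$ and with the boundary points where $|x'|=\sqrt t$, we get $\zeta_n\geq-t/R$ and $|\zeta'|\leq\varrho(\sqrt t)\zeta_n+\sqrt t$. So $\zeta$ is within distance $C\sqrt t$ of the cone $\{\zeta_n\geq0,\ |\zeta'|\leq\varrho(\sqrt t)\zeta_n\}$. On this cone, for $e\in\partial H(e_n)$, we have $0\leq H(\zeta)-\la e,\zeta\ra\leq\zeta_nm_H(\varrho(\sqrt t))$. Taking $\zeta=\xi\pm\tau$ in \eqref{omega} gives the second inequality.
\end{proof}

\begin{remark}
We always have $m_H(s)\leq2\lambda_2s$. Hence the condition $\int_0\sqrt{\varrho(t)}\,dt/t<\infty$ is sufficient for every anisotropy. It holds at every boundary point of a $C^{1,\alpha}$ domain, $\alpha\in(0,1]$, and under the interior sphere condition. In particular \cite[Theorem 4.5]{CRS} holds for every $H$ satisfying (ii).
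\end{remark}

\begin{remark}
If $H$ has two different subgradients $e,e'$ at $e_n$, then $e-e'\perp e_n$ and $m_H(s)\geq|e-e'|s$. In this case the square root condition is also necessary in $\Om_\psi$. For instance, the Hopf Lemma fails when $\varrho(t)=|\log t|^{-2}$ near $0$, although the boundary is then $C^{1,\mathrm{Dini}}$ near the origin.

For the $\ell^q$ norm, $1\leq q<\infty$, in the standard coordinates, $m_H(s)$ is comparable to $s^q$ for $s\leq1$. So the Hopf Lemma holds at the origin in $\Om_\psi$ if and only if $\int_0\varrho(t)^{q/2}\,dt/t<\infty$. For $q=2$ this is the Dini condition. For $q>2$ it is satisfied by $\varrho(t)=|\log t|^{-1}$, which is not a Dini modulus.
\end{remark}

\end{document}
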